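\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[On the tenth canonical map of 3-folds]{On the tenth canonical map of projective threefolds of general type with positive geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sw}{{\mathcal S}}
\newcommand{\ru}[1]{\lceil{#1}\rceil}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We classify the minimal projective 3-folds of general type with $p_g>0$ whose tenth canonical map is not birational. Their canonical models are the hypersurfaces $X_{22}\subset\bP(1,2,3,4,11)$ and $X_{28}\subset\bP(1,3,4,5,14)$. For all other such 3-folds $\varphi_m$ is birational for every $m\geq10$, and the number $10$ is optimal.
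\end{abstract}
\maketitle

\section{\bf Introduction}

The canonical stability index $r_s(X)$ of a variety of general type is the least integer from which on all pluricanonical maps $\varphi_m$ are birational. It is bounded in each dimension, but the optimal bounds, and the varieties that come close to them, are known in few situations.

In this paper we study complex minimal projective 3-folds $X$ of general type with $p_g(X)>0$. For these, the birationality of $\varphi_m$ implies that of $\varphi_{m+1}$. The following is known about them.
\begin{itemize}
\item[$\diamond$] If $q(X)>0$, then $\varphi_5$ is birational \cite[Theorem 1.3]{CCCJ}. If $p_g(X)\geq2$, then $\varphi_8$ is birational \cite[Theorem 1.2 and Section 4]{IJM}.
\item[$\diamond$] If $P_2(X)\geq2$, then $\varphi_{11}$ is birational \cite[Theorem 1.8]{EXP3}. If $\chi(\OO_X)\leq0$ or $P_3(X)\geq2$, then $\varphi_{14}$ is birational \cite{CZ,HY}.
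\item[$\diamond$] For $p_g(X)=1$, Chen, Hu and Penegini \cite[Theorem 1.3]{CHP} proved the birationality of $\varphi_{17}$, and that of $\varphi_{16}$ outside five baskets. They conjectured that $\varphi_{14}$ is birational.
\item[$\diamond$] Yu \cite{Yu} recently proved this conjecture. Bie, Du and Yu \cite{BDY} proved that $K_X^3\geq\frac1{30}$ and described the equality case.
\end{itemize}

The bound $14$ is attained, but only a few examples of large index are known.

\begin{exmp}\label{ex} (cf.\ \cite{F00}) In each case below the variable of largest weight occurs through an equation $w^2=F$, so that $r_s=\deg w$.
\begin{itemize}
\item[(1)] $X_{28}\subset\bP(1,3,4,5,14)$ has $p_g=1$, $K^3=\frac1{30}$ and $r_s=14$.
\item[(2)] $X_{22}\subset\bP(1,2,3,4,11)$ has $p_g=1$, $K^3=\frac1{12}$ and $r_s=11$.
\item[(3)] A general $X_{6,20}\subset\bP(1,2,3,4,5,10)$ is quasi-smooth, with isolated singularities of types $\frac12(1,1,1)$ and $\frac15(2,3,4)$. It has $p_g=1$, $K^3=\frac1{10}$ and $r_s=10$.
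\end{itemize}
\end{exmp}

Our main result says that there is nothing else above $10$.

\begin{thm}\label{main}
Let $X$ be a minimal projective 3-fold of general type with $p_g(X)>0$. Then $\varphi_{10,X}$ is not birational onto its image if and only if the canonical model of $X$ is either
\begin{itemize}
\item[(i)] a hypersurface $w^2=F_{22}$ in $\bP(1,2,3,4,11)$, or
\item[(ii)] a hypersurface $w^2=F_{28}$ in $\bP(1,3,4,5,14)$.
\end{itemize}
\end{thm}

\begin{cor}
If $p_g(X)>0$, then $r_s(X)=11$ in case (i), $r_s(X)=14$ in case (ii), and $r_s(X)\leq10$ otherwise. The last bound is optimal.
\end{cor}

\begin{rem}
We do not classify the 3-folds with $r_s=10$. In particular, we do not know whether they all belong to the family in Example \ref{ex}(3).
\end{rem}

The paper is organized as follows. Section 2 collects known results. Section 3 contains the technical tools. There an Okounkov body replaces the Zariski decomposition argument of \cite[Lemma 6.3]{CHP}. Section 4 treats the cases $P_2\geq2$ and $\chi(\OO_X)=0$, the latter by the holomorphic Lefschetz formula.

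Section 5 treats the remaining case, in which $X$ carries a holomorphic 2-form. We construct a $\bP^1$-bundle over $X$ on which vanishing theorems give better bounds than on $X$, and then analyse the resulting family of hyperelliptic curves. Three ideas used there are due to Yu \cite{Yu}: the derivation defined by a 2-form and a 3-form, the 4-canonical section given by a second Rankin--Cohen bracket, and the study of non-integral exponents in Laurent expansions. The bundle is modelled on the calculus of quasimodular forms (cf.\ \cite{Zag}) and on projective structures along foliations (cf.\ \cite{DG}).

\section{\bf Preliminaries}

\subsection{Set up}
Let $\bar X$ be the canonical model of $X$ and $\pi\colon X'\to\bar X$ a sufficiently high log resolution. Fix a canonical form $\omega\neq0$ and let $D$ be its divisor on $\bar X$. Put
$$V_k=H^0(\bar X,kD)\subset\bC(X),\qquad L=\bC(V_{10}).$$
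The ``if'' part of Theorem \ref{main} is clear. By the results quoted above, {\it we assume from now on that $L\neq\bC(X)$, $p_g(X)=1$ and $q(X)=0$}. Thus $\chi(\OO_X)=h^{2,0}(X')$.

\subsection{Known inequalities}\label{known}
Let $y\in V_a$ define a fibration $X'\to\bP^1$ with connected general fiber $F$, and let $\sigma\colon F\to F_0$ be the minimal model. The form $\omega_F=\omega/dy$ shows that $p_g(F)>0$. By Kawamata's extension theorem (see \cite[Theorem 2.2]{CHP}), the map
\begin{equation}\label{ext}
H^0(X',n(K_{X'}+F))\longrightarrow H^0(F,nK_F)
\end{equation}
is surjective for $n\geq2$. Hence $(a+1)\pi^*D|_F\geq\sigma^*K_{F_0}$. A {\it canonical function} is the ratio of a canonical form on $F$ to $\omega_F$. By \eqref{ext} its polar divisor is at most $(a+1)\pi^*D|_F$.

If $p_g(F)=1$, then $|3K_F|$ is birational \cite{Bom}. Unless $F$ is a $(1,2)$-surface, that is, $(K_{F_0}^2,p_g)=(1,2)$, every moving curve $C$ on $F$ has $(\sigma^*K_{F_0}\cdot C)\geq2$ \cite[Lemma 2.4]{EXP3}.

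Let $C$ be a general fiber of a fibration on $F$ and put $\xi=(\pi^*D\cdot C)$. Suppose that $d_1\pi^*D-F$ and $d_2\pi^*D|_F-C$ are $\bQ$-effective. Then \cite[Theorem 2.11]{EXP2} gives
\begin{equation}\label{xi}
m\xi\geq\deg K_C+\ru{\alpha}\quad\text{whenever }\alpha=(m-1-d_1-d_2)\xi>1.
\end{equation}

We also use \cite[Theorem 1.2]{BDY}: {\it if $p_g(X)>0$ and $K_X^3=\frac1{30}$, then $\bar X$ is as in Theorem \ref{main}(ii).}

\subsection{The basket of $X$}\label{basket}
Suppose that $\chi(\OO_X)=0$ and let $B_X=\{(b,r)\}$ be the basket of a terminal minimal model. Reid's formula \cite{Reid} gives $P_{j+1}>P_j$ for $j\geq2$, and $P_4>2P_2$ (cf.\ \cite[Lemma 3.2]{EXP2}). If moreover $P_2=1$, put $\sigma_B=\sum b$. The formula then reads $K_X^3=2-\sigma_B+\sum b^2/r$ and
\begin{equation}\label{RR}
P_{j+1}-P_j=j^2-\binom j2\sigma_B+\sum_{(b,r)}\sum_{n\geq1}\max\{0,jb-nr\}\qquad(j\geq2).
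\end{equation}

\subsection{Holomorphic 2-forms}\label{forms}
We follow \cite[Section 3]{Yu}. Let $\eta\neq0$ be a holomorphic 2-form on $X'$. Define a derivation $\delta$ of $\bC(X)$ by $dz\wedge\eta=\delta(z)\,\omega$. Since $d\eta=0$, the vector field $\delta$ preserves $\omega$. On a local index-one cover of $\bar X$, let $f$ be an equation of $D$. Then $\theta=f\delta$ is a regular vector field.

Let $S$ be a prime divisor and $e=\ord_S\omega$. We call $S$ {\it tangent} if $\eta|_S=0$. In that case
\begin{equation}\label{tan}
\ord_S\delta z\geq\ord_Sz-e.
\end{equation}
Otherwise $S$ is {\it transverse}. At a general point of it there are then analytic coordinates with $S=\{\zeta=0\}$ and
\begin{equation}\label{normal}
\eta=dy_1\wedge dy_2,\qquad\omega=d\tau\wedge\eta,\qquad\tau=\zeta^{e+1},\qquad\delta=\partial/\partial\tau.
\end{equation}
In particular $\delta V_k\subset V_{k+2}$. Divisors exceptional over $\bar X$ are uniruled, hence tangent.

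The integral $\int_S\eta\wedge\bar\eta$ is linear in the class of $S$. It is positive on big classes, and on a prime divisor it is positive or zero according as the divisor is transverse or tangent. So {\it $D$ has a transverse component}, and {\it a function with a transverse pole has a transverse zero}.

Finally, \cite[Lemma 3.2(a)]{Yu} states, for $q=0$:
\begin{equation}\label{indep}
\text{if $\delta z\neq0$, then $z$ and $\delta z$ are algebraically independent.}
\end{equation}

\section{\bf Some technical theorems}

\subsection{Two lemmas on flags}
Let $W$ be a smooth projective $n$-fold and $M$ an effective nef and big $\bQ$-divisor with simple normal crossing support. Consider a flag
$$W=W_0\supset W_1\supset\dots\supset W_{n-1}=C\ni o,$$
where $W_i$ is a general fiber of a fibration of $W_{i-1}$ onto a curve and $o\notin\operatorname{Supp}M$. We say that the flag {\it has cost} $(d_1,\dots,d_{n-1})$ if, for all $d_i'>d_i$, there are $\bQ$-divisors $B_i\equiv W_i$ on $W_{i-1}$ with $0\leq B_i\leq d_i'M|_{W_{i-1}}$. Put $d=\sum d_i$ and $\xi=(M\cdot C)$.

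\begin{lem}\label{res}
For $k>d$, the restriction of $H^0(K_W+\ru{kM})$ to $C$ contains $H^0(K_C+\ru{(k-d)M|_C})$. The same holds simultaneously for several fibers if each $B_i$ is equivalent to their sum.
\end{lem}
\begin{proof}
Put $N=(k-d_1')M+B_1\leq kM$. Since $N-W_1$ is nef and big, the Kawamata--Viehweg vanishing theorem shows that $H^0(K_W+\ru N)$ maps onto $H^0(K_{W_1}+\ru{(k-d_1')M|_{W_1}})$. Repeat this and let $d_i'\to d_i$.
\end{proof}

Let $\nu$ be the valuation of the flag and $\Delta$ the Okounkov body of $M$ \cite{LM}. Its volume is $M^n/n!$. Since $M$ is nef and the $W_i$ are general, the face $a_1=\dots=a_i=0$ of $\Delta$ is the body of $M|_{W_i}$. So $\Delta$ contains the simplex $\Delta_0$ with vertices $0$, $e_i/d_i$ $(i<n)$ and $\xi e_n$.

\begin{lem}\label{oko}
Let $a\in\mathbb Z_{\geq0}^n$. If $a+(1,\dots,1)$ is interior to $k\Delta$, then $K_W+\ru{kM}$ has a section of valuation $a$.
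\end{lem}
\begin{proof}
Put $N=\ru{kM}$. Okounkov bodies vary continuously, and their rational interior points are values of effective $\bQ$-divisors. So there is $B\geq0$ with $N-B$ ample and $\nu(B)=a+(1,\dots,1)$. For any such pair $(N,B)$ and small $\epsilon>0$, we find a section of $(K_W+N)\otimes\mathcal J((1-\epsilon)B)$ of valuation $a$ by induction on $n$. The case $n=0$ is trivial.

Write $B=(a_1+1)W_1+B'$ and $N'=N-(a_1+1)W_1$. Induction gives a section of $(K_{W_1}+N'|_{W_1})\otimes\mathcal J((1-\epsilon)B'|_{W_1})$ of valuation $(a_2,\dots,a_n)$. The divisor $N'-(1-\epsilon)B'$ is ample. So vanishing on a log resolution extends this section to one of $(K_W+W_1+N')\otimes\mathcal J((1-\epsilon)(W_1+B'))$. Multiply it by the equation of $a_1W_1$.
\end{proof}

\subsection{The hyperelliptic involution}
We use these lemmas for $(W,M,\omega_W,\varepsilon)=(X',\pi^*D,\omega,1)$. In Section 5 we also use them for a 4-fold with function field $\bC(X)(p)$, with $\omega_W=dp\wedge\omega$ and $\varepsilon=0$. The following assumption is clear in the first case.

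\medskip
\noindent{\bf ($\mathcal L$)} {\it Every section of $K_W+\ru{kM}$ has the form $z\omega_W$, where $z$ has polar divisor at most $(k+\varepsilon)M$. If $k+\varepsilon\leq10$, then $z\in L$ (resp.\ $z\in L[p]$).}

\begin{prop}\label{key}
Assume $(\mathcal L)$. Let the flag be cut out by components of level sets of functions $y_1,\dots,y_{n-1}$, where $y_1=p$ if $\varepsilon=0$. Suppose that, on $W_{i-1}$, the function $y_i$ is the restriction of an element of $L$ (resp.\ $L[p]$) and has polar divisor at most $m_iM$, where $\sum m_i+\varepsilon<10$.
\begin{itemize}
\item[(1)] The curve $C$ is hyperelliptic, $L$ is the fixed field of the resulting involution $\iota$, and $\iota^*\omega=-\omega$. The support of $M|_C$ lies in one fiber of $C\to\bP^1$ and contains the zeros of the induced form $\omega_C$.
\end{itemize}
Take $o$ to be a Weierstrass point, and let $(d_i)$ be any cost of the flag.
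\begin{itemize}
\item[(2)] The point $(1,\dots,1,2)$ is not interior to $(10-\varepsilon)\Delta$. Hence $(10-\varepsilon-d)\xi\leq2$. Equality forces $\Delta=\Delta_0$ and $M^n=\xi/\prod d_i$.
\item[(3)] If $d+\varepsilon\leq6$, then $\xi\geq\frac12$.
\end{itemize}
\end{prop}
\begin{proof}
(1) We have $g(C)\geq2$. By Lemma \ref{res}, $L$ separates the components of the general level sets. It therefore fails to be birational on $C$. Its restriction to $C$ contains $H^0(K_C+Z)/\omega_C$, where $Z$ is effective with the same support as $M|_C$. So $C$ is hyperelliptic, $L$ is the field of the hyperelliptic quotient, and $Z$ is contained in a member of the $g^1_2$. The functions in $H^0(K_C)/\omega_C$ have poles only on $M$, which locates the zeros of $\omega_C$. Finally $\iota^*\omega_C=-\omega_C$.

(2) Otherwise Lemma \ref{oko} gives an $\iota$-invariant function on $C$ with a simple zero at $o$, which is impossible. The point $(1,\dots,1,2)/(d+2/\xi)$ lies in the relative interior of the outer facet of $\Delta_0$. It is thus interior to $\Delta$ unless $\Delta=\Delta_0$.

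(3) For large $j$ the system $|K_C+\ru{jM|_C}|$ is free. Lemma \ref{res} and $(\mathcal L)$ give $(j+6)\xi\geq2+\ru{j\xi}$. Suppose that $\xi=b/r<1$ in lowest terms, and take $jb\equiv1\pmod r$. Then $6b\geq3r-1$, whence $6b\geq3r$.
\end{proof}

\subsection{A Koszul complex}
\begin{lem}\label{kos}
Let $L$ be the fixed field of an involution $\iota$ with $\iota^*\omega=-\omega$. Let $\eta\neq0$ satisfy $\iota^*\eta=-\eta$, let $z\in V_2$, and put $\tilde z=f^2z$. Then each of the loci $\{f=\theta f=\theta^2f=0\}$ and $\{f=\tilde z=\theta\tilde z=0\}$ in $\bar X$ contains a curve.
\end{lem}
\begin{proof}
Under a change of $f$, each triple transforms by a triangular matrix. It is thus an invariant section of an $\iota$-equivariant sheaf $\mathcal E$, locally free on index-one covers and filtered by $\OO(D)$, $\OO(2D)$ and $\OO(3D)$. Suppose that its zero locus is finite. The covers are Cohen--Macaulay, so
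$$0\to\OO_{\bar X}\to\mathcal E\to\textstyle\bigwedge^2\mathcal E\to\mathcal I(6D)\to0$$
is exact for some ideal $\mathcal I$. Vanishing and $q=0$ give $H^2(\mathcal E)=0$ and $H^1(\bigwedge^2\mathcal E)=0$. So $H^0(\mathcal I(6D))\subset V_6$ maps equivariantly onto $H^2(\OO_{\bar X})$. But $\iota$ fixes $V_6$ and negates $\bar\eta$, a contradiction.
\end{proof}

\section{\bf Threefolds of general type with $p_g=1$ (Part I)}

In this section $W=X'$, $M=\pi^*D$ and $F=W_1$. By the first step in the proof of Lemma \ref{res}, the canonical functions used below are restrictions of elements of $V_{10}$. Note that the third coordinate of $\nu(z)$ is even for $z\in L$.

\subsection{The case $P_2\geq2$}
\begin{thm}\label{t1}
If $P_2(X)\geq2$, then $\bar X$ is as in Theorem \ref{main}(i).
\end{thm}
\begin{proof}
Since $q=0$, there is $y_1\in V_2$ with connected fibers. By \eqref{ext}, $V_9$ restricts to a system containing $|3K_F|$. So $p_g(F)\geq2$. Let $y_2$ be any non-constant canonical function. The flag has cost $(2,3)$, and Proposition \ref{key} gives
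$$\xi=\tfrac12,\qquad M^3=\tfrac1{12},\qquad\Delta=\{a\geq0\mid2a_1+3a_2+2a_3\leq1\}.$$
Thus equality holds throughout $M^3\geq\frac12(M^2\cdot F)\geq\frac16\xi$. This has three consequences: $y_2$ has connected fibers on $F$; the polar divisor of $y_1$ on $\bar X$ is $2D$; and the polar divisor of $y_2$ agrees with $3M|_F$ along each curve of positive $M$-degree.

Suppose that there is a 2-form $\eta\neq0$. Then $y_1$ has a transverse pole, so $\delta y_1\neq0$. By \eqref{indep} we may take $y_2=\delta y_1$, which restricts to $\eta|_F/\omega_F$. The quotient $X/\iota$ is birationally a conic bundle over a rational surface, so $\iota^*\eta=-\eta$.

Put $\tilde z=f^2y_1$. The locus $\{f=\tilde z=0\}$ has dimension at most one. Any curve $\Gamma$ in it lies in the image $\{\tilde z=cf^2\}$ of $F$, so it is dominated by a curve of positive $M$-degree on $F$. Along that curve $f^3y_2=\theta\tilde z-2cf\theta f$ does not vanish. Hence $\theta\tilde z|_\Gamma\neq0$, contradicting Lemma \ref{kos}.

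Therefore $\chi(\OO_X)=0$, so $P_3\geq3$ and $P_4\geq5$. Counting lattice points, we find elements of $V_2$, $V_3$, $V_4$ of valuations $e_1$, $e_2$, $2e_3$. Together with $\omega$ they generate a polynomial ring $R'$ of weights $1,2,3,4$ in the canonical ring $R$. The shape of $\Delta$ gives $\dim(V_k\cap L)\leq\dim R'_k$, so $R'$ is the ring of invariants. The anti-invariant part of the normal ring $R$ is a reflexive $R'$-module of rank one, hence equals $wR'$ for some $w$. Adjunction gives $\deg w=11$.
\end{proof}

\subsection{The case $P_2=1$ and $\chi(\OO_X)=0$}
Here $P_3\geq2$ and $P_4\geq3$. Take $y_1\in V_3$ with connected fibers. If $p_g(F)\geq2$, let $y_2$ be a non-constant canonical function. If $p_g(F)=1$, then \eqref{ext} forces $h^0(7K_{X'}-3F)=0$. Then $h^0(4K_{X'}-2F)=0$, and we take $y_2\in V_4$ non-constant on $F$. In both cases the flag has cost $(3,4)$ and Proposition \ref{key} applies.

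We replace $X$ by an $\iota$-equivariant terminal minimal model, which need not be $\bQ$-factorial. By \eqref{RR} we have $P_3=5-\sigma_B$, so $\sigma_B\leq3$.

\begin{prop}\label{p4}
We have $P_4=3$.
\end{prop}
\begin{proof}
Suppose that $P_4\geq4$. By \eqref{RR}, either $\sigma_B\leq2$, or $B_X$ contains $2\times(1,2)$, or $B_X$ is $\{(1,2),(2,5)\}$ or $\{(3,7)\}$. In each case the increments for $j=2,\dots,6$ are at least $1,2,2,3,3$. So $P_7\geq12$.

There is $\lambda\geq9$ with $(1,1,2)/\lambda\in\partial\Delta$. A supporting plane at this point gives an inequality $c_1a_1+c_2a_2+\frac12c_3a_3\leq1$ on $\Delta$, where
$$c_1+c_2+c_3=\lambda\geq9,\qquad c_1\leq3,\qquad c_2\leq4,\qquad c_3\leq2/\xi.$$
If $p_g(F)\geq2$, we may multiply a section of $kK_{X'}-nF$ by an extension \eqref{ext} of the $n$-th power of a canonical form vanishing on $C$. This shows that
\begin{equation}\label{move}
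a\in\Delta\ \Longrightarrow\ (0,a_1+a_2,a_3)/(1+a_1)\in\Delta.
\end{equation}
Applied to $(1,1,2)/\lambda$, it gives $c_2\leq1+c_1$.

\medskip
{\bf Step 1.} $c_3\leq4$.

It suffices to show that $\xi\geq\frac12$. This is clear if $V_4$ is non-constant on $C$, and it follows from \ref{known} if $F$ is not a $(1,2)$-surface. In the remaining case $\nu(V_4)$ contains a point $(a_1,a_2,0)$ with $a_1+a_2\geq2$.

If $a_1\neq1$, then \eqref{xi} holds with $(d_1,d_2)=(2,3)$ or $(3,2)$. So $\xi\geq\frac12$, as in Proposition \ref{key}(3). If $a_1=1$, it holds with $(3,\frac52)$ by \eqref{move}. Taking $m\gg0$, $m=10$ and $m=12$ in turn, we get $\xi\geq\frac4{13}$, $\frac25$ and $\frac5{12}$. Then $c_3<5$, $c_2>0$ and $c_1+c_2\leq4$, contradicting $\lambda\geq9$.

\medskip
{\bf Step 2.} $P_7\leq11$.

We count the points $b\in\mathbb Z_{\geq0}^3$ with $\sum c_ib_i\leq7$. Suppose first that $c_1\geq2$. Then all $c_i$ lie in $[2,4]$, and we reorder them increasingly. There are ten points with $\sum b_i\leq2$. The only other candidates are $3e_1$ and $2e_1+e_2$. The latter requires $c=(2,3,4)$, which excludes $2e_3$. So $P_7\leq11$.

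Suppose that $c_1<2$. Then $c_2,c_3>3$, $c_2+c_3>7$ and $c_1\geq1$. In particular $c_2>1+c_1$, so $p_g(F)=1$ and only points with $b_1\leq2$ occur in $\nu(V_7)$. At most nine of them have $b_2+b_3\leq1$, and there is at most one other. So $P_7\leq10$. Both conclusions contradict $P_7\geq12$.
\end{proof}

\begin{thm}\label{t2}
If $P_2(X)=1$ and $\chi(\OO_X)=0$, then $\bar X$ is as in Theorem \ref{main}(ii).
\end{thm}
\begin{proof}
We have $P_3=2$ and $P_4=3$. By \eqref{RR} and $K_X^3>0$, the basket is $\{(1,2),(1,3),(1,5)\}$ or one of the six in the table below. The first has $K_X^3=\frac1{30}$, and \cite[Theorem 1.2]{BDY} applies. We exclude the others.

Write $D$ also for the divisor of $\omega$ on $X$, and put
$$T(k)=\sum_i(-1)^i\operatorname{tr}\big(\iota\mid H^i(X,kD)\big).$$
Then $T(k)=P_k$ for $2\leq k\leq10$. Since $\iota^*\omega=-\omega$, Serre duality gives $T(1)=2$ and $T(1-k)=T(k)$.

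Apply the holomorphic Lefschetz formula to the round-down of the pull-back of $kD$, on an equivariant resolution which is an isomorphism over the smooth locus. On the smooth locus, $\iota$ acts on the fibers of $\OO(D)$ by $1$ along fixed surfaces and at isolated fixed points, and by $-1$ along fixed curves.

Let $Q$ be a fixed singular point of index $r$, and let $\iota$ act on the fiber of $\OO(rD)$ at $Q$ by $\epsilon_Q=\pm1$. Three kinds of terms are attached to $Q$: those from the fixed components over $Q$, from the fractional part over $Q$, and from the higher direct images at $Q$. As $D$ is numerically trivial over $Q$, they are multiplied by $\epsilon_Q$ when $k$ increases by $r$. Hence
$$T(k)=A_2(k)+(-1)^kA_1(k)+\sum_QT_Q(k),\qquad T_Q(k+r)=\epsilon_QT_Q(k),$$
where $A_i$ is a polynomial of degree at most $i$. Each index $r>1$ occurs in $B_X$.

Put $N_j=T(j+1)-T(j)$ and $U_j=N_{j+2}-2N_j+N_{j-2}$. Both sequences are odd in $j$, we have $N_1=-1$, and $N_2,\dots,N_9$ are given by \eqref{RR}. Passing to $U$ kills $A_2$, $(-1)^kA_1$ and all terms of period two. So, if $s$ denotes the shift $j\mapsto j+1$, then $U$ is killed by the operator in the table for some choice of signs.

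{\footnotesize
$$\begin{array}{l|l|l|r|l}
B_X&U_1,\dots,U_7&\text{operator}&j&\text{value at }j\\\hline
(1,2),2\times(1,3)&4,0,0,0,0,2,0&(1+s^2)(1-s^6)&-3&-4\\
(2,5),(1,3)&4,0,-1,0,1,1,0&(1\pm s^3)(1\pm s^5)&-2&\pm4\pm1\pm1\\
(3,8)&4,0,-1,0,1,0,0&1\pm s^8&-1&-4\\
(1,2),(1,3),(1,4)&4,-1,-1,1,0,0,0&(1+s^2)(1\pm s^3)(1\pm s^4)&-2&1\pm3\\
(2,5),(1,4)&4,-1,-2,1,1,-1,0&(1\pm s^4)(1\pm s^5)&-4&-1\pm4\pm1\\
(1,2),(2,7)&4,-1,-1,1,-1,0,2&(1+s^2)(1\pm s^7)&-3&-3\pm1
\end{array}$$}

\noindent No value in the last column is zero, a contradiction.
\end{proof}

\section{\bf Threefolds of general type with $p_g=1$ (Part II)}

In this section we assume that $P_2(X)=1$ and $\chi(\OO_X)>0$, and we derive a contradiction. Fix $\eta\neq0$ and a transverse component $E$ of $D$, and keep the notation of \ref{forms}.

\subsection{An auxiliary 4-fold}
Locally on $\bar X$ put $u=\delta f/f$ and $\Sw(u)=\delta u+\frac12u^2$. The operator $\delta+ku$ sends $\OO(kD)$ to $\OO((k+1)D)$. A change of $f$ adds to $u$ a section $\varsigma$ of $\OO(D)$, and
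\begin{equation}\label{cocycle}
\Sw(u+\varsigma)-\Sw(u)=(\delta+u)\varsigma+\tfrac12\varsigma^2\in\OO(2D).
\end{equation}
Since $H^1(\bar X,2D)=0$, there is $g\in\bC(X)$ such that $g-\Sw(u)$ is everywhere a local section of $\OO(2D)$. Along a tangent divisor, $g$ has a pole of order at most $2e$. Along a transverse one, \eqref{normal} gives
\begin{equation}\label{g}
g=(\tfrac12s_e^2-s_e)\tau^{-2}+O(\zeta^{-2e}),\qquad s_e=\frac e{e+1}.
\end{equation}
Thus $g$ has a pole of order $2(e+1)$ along each transverse component of $D$, and
$$g\in V_4,\qquad h:=\delta g\in V_6,\qquad\beta:=\delta h\in V_8.$$
By \eqref{indep}, $g$ and $h$ are algebraically independent.

The fibers of $g$ are connected. Indeed, suppose that $g=R(g')$ with $\deg R\geq2$. If $R$ has a single pole, we may take $R$ to be a polynomial, and then $g'\in V_2$. Otherwise we may take $g'$ to be a unit off $D$ with a pole along $E$, and then $\delta g'/g'\in V_2$ is non-constant. Both contradict $P_2=1$.

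Put $\bK=\bC(g)$, and let $\kk$ be the algebraic closure of $\bC(g,h)$ in $\bC(X)$. For $z\in\kk$, let $\deg z$ be its degree as a function on the curve over $\bK$ with function field $\kk$.

Let $p$ be a new variable. Over each index-one cover take the trivial $\bP^1$-bundle with affine coordinate $\varpi=f(p-u)$. The quotients glue to a projective 4-fold $\rho\colon\mathbf P\to\bar X$ with a section $\Sigma=\{\varpi=\infty\}$. Put $M=\rho^*D+\Sigma$. The local sections of $kM$ are the sums
$$\sum_{l\leq k}z_l(p-u)^l,\qquad z_l\in\OO((k-l)D).$$
The term $(p-u)^k$ trivializes $kM|_\Sigma$, so $M$ is nef. It is big since $p$ is a section of $2M$. Let $T_k\subset H^0(\mathbf P,kM)$ consist of the sections of degree less than $k$ in $p$. The divisor of $dp\wedge\omega$ is $-2\Sigma$. Hence, on a high resolution $W$ of $\mathbf P$,
$$H^0(K_W+\ru{kM})\subset T_k\cdot dp\wedge\omega,$$
where $M$ also denotes its pull-back.

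Let $\delta$ act on coefficients, and define in degree $k$
$$\nabla=\delta+kp+(g-\tfrac12p^2)\partial_p.$$
This is a derivation of the graded ring. For $z\in\OO(kD)$ we have
\begin{equation}\label{nabla}
\begin{split}
\nabla z&=(\delta+ku)z+k(p-u)z,\\
\nabla(p-u)&=g-\Sw(u)+\tfrac12(p-u)^2.
\end{split}
\end{equation}
So $\nabla T_k\subset T_{k+1}$. For $z\in V_k$ with $k\geq1$, the coefficient of $p^l$ in $\nabla^lz$ is a non-zero multiple of $z$. Subtracting leading terms, we obtain
\begin{equation}\label{T}
T_k=\sum_{l<k}\nabla^lV_{k-l}.
\end{equation}
Starting from $1\in V_1$, put $Q_i=\nabla^i1\in T_{i+1}$. Then
\begin{gather*}
Q_1=p,\qquad Q_2=g+\tfrac32p^2,\qquad Q_3=h+6pg+3p^3,\\
Q_4=\beta+6g^2+10ph+30p^2g+\tfrac{15}2p^4.
\end{gather*}
We use the flag $W\supset W_1\supset F\supset C$ defined by $Q_1,Q_2,Q_3$. It has cost $(2,3,4)$. Here $W_1=\{p=p_0\}$ is birational to $X$, and $C$ is a component of a level curve of $(g,h)$. For a divisorial valuation $v$ of $\bC(X)$,
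\begin{equation}\label{M}
v(M|_{W_1})=\max\{v(f),-v(u)\}.
\end{equation}

\begin{lem}\label{dich}
Suppose that $\beta\in\kk$. Then either the flag has cost $(2,3,1)$, or $\delta^ig$ has polar divisor at most $(i+2)M$ on $W_1$ for all $i\geq0$.
\end{lem}
\begin{proof}
Note that $\delta\kk\subset\kk$. Extend $v$ to an index-one cover $\operatorname{Spec}O$ around its centre, and put
$$\lambda=\max_{i\geq1}\max\{0,(v(f)-v(\theta^if))/i\}.$$
Give $\theta^lf/f$ weight $l$. Then $f^{i+2}\delta^ig$ is a polynomial over $O$ in these functions, of weight at most $i+2$. If the maximum is attained at $i=1$ for every $v$, the second alternative follows from \eqref{M}.

Otherwise fix $v$ for which this fails. The formula $v'(z)=\min_i(v(\theta^iz)+i\lambda)$ defines a valuation on $O$, namely the Gauss valuation of $\sum\theta^i(z)x^i/i!$. Initial forms are polynomials in $x$ over an algebraic closure of the residue field of $v$, and $\theta$ acts on them as $d/dx$. The initial form $\Phi$ of $f$ is non-constant, with $\Phi(0)\neq0$ and $\Phi'(0)=0$.

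Put $\Lambda=v(f)+\lambda$ and $\psi=\Phi'/\Phi$. Then $v'(g)=-2\Lambda$, with initial form
$$G=-\frac{\psi^2}{\Phi^2}\Big(\Big(\frac1\psi\Big)'+\frac12\Big).$$
The last factor has a pole at $0$, and it is non-zero at $\infty$ and at the roots of $\Phi$. So $G$ has a zero $x_1$, of order $b\geq1$ say, at which $\Phi\Phi'\neq0$.

Choose the M\"obius coordinate $\tilde x$ centred at $x_1$ in which $\Phi\,dx=\tilde f\,d\tilde x$ with $\tilde f=1+O(\tilde x^2)$. The expression $\Sw(u)$ is a Schwarzian derivative, so computing it from $\tilde f$ also gives $G$. By \eqref{nabla}, the part of $Q_i(p_0)$ of value $-i\Lambda$ therefore equals $\tilde f^{(i)}(0)$ at $x_1$. Since $\Phi'(x_1)\neq0$, the rational function $\tilde f$ has exactly one pole, and it is finite. So $\tilde f^{(i)}(0)\neq0$ for all large $i$.

For the rank two valuation $(v',\ord_{x_1})$, the functions $Q_i(p_0)$ and $g$ thus have values $(-i\Lambda,0)$ and $(-2\Lambda,b)$. These generate the value group of $\bC(g,Q_i(p_0))$. The value group of $\kk$ contains $(\Lambda,0)$, so the index is at least $i$. Hence $\deg Q_i(p_0)\geq i$. As $Q_i\in T_{i+1}$, the flag has cost $(2,3,1)$.
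\end{proof}

\begin{prop}\label{strict}
Assumption $(\mathcal L)$ holds for $W$. Moreover $M^4>\frac16(M^2\cdot F)$ and $\xi=(M\cdot C)<2$.
\end{prop}
\begin{proof}
We claim that $V_8\not\subset\kk$. This is clear if $\beta\notin\kk$. Otherwise the flag has total cost at most $7$ by Lemma \ref{dich}. Then $T_8$ is non-constant on $C$ by Lemma \ref{res}, and the claim follows from \eqref{T}.

So $L$ is algebraic over $\bC(V_8)$. Since $\delta V_8\subset L$, we get $\delta L\subset L$. By \eqref{T} we have $T_{10}\subset L[p]$, which proves $(\mathcal L)$. Proposition \ref{key} now gives $\iota$. It commutes with $\delta$, so $\iota^*\eta=-\eta$. By Lemma \ref{kos}, the functions $f$, $\theta f$ and $\theta^2f$ vanish on a curve $\Gamma\subset\bar X$. We compute
$$f^2Q_1=\theta f+f\varpi,\qquad f^3Q_2\equiv\theta^2f+3\varpi\,\theta f\pmod f.$$

If $f^2Q_1$ vanishes on $\rho^{-1}S$ for a component $S$ of $D$, then $2M^4>(M^3\cdot W_1)$, because $(M^3\cdot\rho^{-1}S)>0$. If not, the image of $W_1$ in $\mathbf P\setminus\Sigma$ is the whole divisor $\{\theta f+f\varpi=p_0f^2\}$. So the image of $W_1$ contains $\rho^{-1}\Gamma$, and some prime divisor $S'\subset W_1$ dominates $\rho^{-1}\Gamma$. We have $(M^2\cdot S')>0$, and the pole of $Q_2$ along $S'$ is smaller than $3M$. Hence $3(M^3\cdot W_1)>(M^2\cdot F)$.

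This proves the first inequality. The second follows from Proposition \ref{key}(2).
\end{proof}

By Proposition \ref{key}(1) we may write $L=\kk(t)$, where the poles of $t$ on $C$ are the points of $M|_C$. Then
$$\omega=dg\wedge dh\wedge dt/w,\qquad w^2\in\kk[t]\ \text{ square-free of degree }N\geq5.$$
Elements of $V_k\cap L$ lie in $\kk[t]$, and so does $\delta t$.

\subsection{The case $\beta\in\kk$}
\begin{prop}\label{pa}
We have $\beta\notin\kk$.
\end{prop}
\begin{proof}
Suppose that $\beta\in\kk$. We show that $X$ is covered by elliptic curves.

\medskip
{\bf Step 1.} The shape of $\beta$.

By Proposition \ref{key}(2),(3), the total cost is at least $6$. Cost $(2,3,1)$ would force $M^4=\xi/6$, contradicting Proposition \ref{strict}. So the second alternative of Lemma \ref{dich} holds. We may then take $d_1=d_2=2$, which forces $d_3\geq2$. Thus
\begin{equation}\label{growth}
\deg\delta^ig\leq1+i/2\qquad(i\geq1).
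\end{equation}
For $i=1$ this gives $\kk=\bK(h)$, and $\delta=h\partial_g+\beta\partial_h$ on $\kk$. At a finite pole of $\beta$ the pole order of $\delta^ig$ would grow by at least $2$ at each step. Hence $\beta=b_2h^2+b_1h+b_0$ with $b_i\in\bK$. The coefficient of $h^3$ in $\delta\beta$ is $b_2'+2b_2^2=0$, so $b_2=0$ or $b_2=1/(2(g-a))$.

Accordingly write $g=a+s^d$ with $d=1$ or $2$, and put $s_1=\delta s$. Then $\delta s_1=B_1(s)s_1+B_0(s)$, where $B_1=b_1$. For $d=2$, $B_1$ is even and $B_0$ is odd. The coefficient of $s_1^{i-1}$ in $\delta^ig$ is
$$\partial_s^{i-2}B_1\quad(d=1),\qquad2\partial_s^{i-3}(sB_1'+3B_1)\quad(d=2).$$
It vanishes for large $i$ by \eqref{growth}, so $b_1$ is a polynomial in $g$. If $B_1=0$, the same expressions in $B_0$ give the coefficient of $s_1^{i-2}$. In that case $B_0$ is a polynomial, plus a multiple of $s^{-3}$ when $d=2$.

\medskip
{\bf Step 2.} $b_1=0$.

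Put $\gamma=\delta t$. As $\delta$ preserves $\omega$, we have
\begin{equation}\label{div}
\delta w=(\partial_h\beta+\partial_t\gamma)w.
\end{equation}
If $\deg_t\gamma=l\geq2$, the leading terms give $N=2l$. Then the term $\gamma\,dg\wedge dh/w$ of $\eta$ is non-zero on the divisors swept out by the poles of $t$. They are therefore transverse components of $D$. This is impossible, since $g$ has no pole there.

So $\deg_t\gamma\leq1$. By \eqref{div}, each root $t_i$ of $w^2$ satisfies $\delta t_i=\gamma(t_i)$. Translating $t$ so that $\sum t_i=0$, we get $\gamma=\gamma_1t$. Let $\varrho$ be an $N(N-1)$-th root of $\prod_{i\neq j}(t_i-t_j)$, so that $\delta\varrho=\gamma_1\varrho$. Let $c_N$ be the leading coefficient of $w^2$. Then $\delta$ kills
\begin{equation}\label{first}
t/\varrho\qquad\text{and}\qquad w/(c_N\varrho^N)^{1/2},
\end{equation}
and \eqref{div} becomes
$$2b_1=\delta\log\big(c_N\varrho^{N-2}(g-a)^{2-2d}\big).$$
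The right side is $O(\tau^{-1})$ along $E$, so the polynomial $b_1(g)$ is constant. It is zero by \eqref{indep}.

\medskip
{\bf Step 3.} The leaves.

Now $s_1^2-2\int B_0\,ds$ is a first integral, so it has no pole along $E$. By Step 1 and \eqref{g}, its general level curve is a smooth cubic $h^2=R(g)$. On this cubic $d\tau=dg/h$ has no zeros. By \eqref{first}, the general leaf of $\delta$ on $X$ is an algebraic curve $Z$, and it is an abelian cover of the cubic.

The zeros of $d\tau$ on $Z$ lie on transverse components of $D$, hence over $g=\infty$. So the cover is branched over at most one point. Being abelian, it is unramified. Thus $Z$ is elliptic, which is impossible since $X$ is of general type.
\end{proof}

\subsection{The case $\beta\notin\kk$}
Put $n=\deg_t\beta\geq1$. For $z\in\kk[t]$, let $\bar z$ denote its leading term. Call a prime divisor of $\bar X$ {\it horizontal} if $g$ is non-constant on it. Let $\mathcal A\subset\kk[t]$ be the ring of functions in $L$ that are regular along all horizontal divisors outside $D$. Each of them lies in some $V_k$ after multiplication by a polynomial in $g$.

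Choose $y\in V_m\cap L$ which generates $\OO(mD)$ at the centres of the divisors swept out by the poles of $t$. Write $\bar y=rt^j$, where $j>0$.

\begin{lem}\label{lead}
We have $m\leq5j$. Moreover $\kk=\bK(x)$ for some $x$ with $h\in\bK[x]$. Redefine $w$ by $\omega=dg\wedge dx\wedge dt/w$, and put $\tilde t=r^{1/j}t$. Then:
\begin{itemize}
\item[(1)] if $z\in\mathcal A$ and $\bar z=R\tilde t^{\,l}$, then $\deg_xR\geq0$;
\item[(2)] $r^{1/j}\bar w=R\tilde t^{N/2}$ with $\deg_xR<1$.
\end{itemize}
Here $\deg_x$ is the order of the pole at $x=\infty$.
\end{lem}
\begin{proof}
At the centres above take $f=y^{-1/m}$, so that $u=-\delta y/(my)$. By \eqref{M} and $\xi<2$ we have $\deg_tu\leq0$. So $Q_4(u)$ has degree $n$ in $t$. It is a local section of $\OO(5D)$, whence $n\leq5j/m$.

Since $\deg_t\delta y\leq j$, the derivation $\delta$ raises degrees in $t$ by at most $n$. Its part $\bar\delta$ of degree $n$ kills $g$ and $\bar y$. Thus $\bar\delta=\tilde t^{\,n}\partial$, where $\partial$ is a $\bK$-derivation of $\kk(r^{1/j})$ with $\partial h\neq0$, and $\partial\tilde t=0$.

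Let $z\in V_k\cap L$. The part of $\nabla^iz$ of degree $\deg_tz+in$ is $\bar\delta^i\bar z$, while $\deg_t\nabla^iz\leq(k+i)\xi/2$. As $\xi<2$, we get $\bar\delta^i\bar z=0$ for large $i$. The same then holds for $z\in\mathcal A$.

Let $i$ be maximal with $\partial^ih\neq0$ and put $s=\partial^{i-1}h/\partial^ih$. Then $\partial s=1$, and a power of $s$ lies in $\kk\bar\bK$. Every $R$ in (1) is killed by a power of $\partial$, so it lies in $\bar\bK[s]$. Each element of $\kk$ is a ratio of two such $R$. Hence $\kk\bar\bK=\bar\bK(s^d)$ for some $d$. The only pole of $h$ is $s=\infty$, so this point is $\bK$-rational. This gives $x$ and proves (1).

Finally, $\bar\delta$ preserves both $dg\wedge dx\wedge dt/\bar w$ and $dg\wedge ds\wedge d\tilde t$. Their ratio is therefore a $\bar\bK$-multiple of a power of $\tilde t$. So the function $R$ in (2) is proportional to $dx/ds$, which has degree $1-1/d$.
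\end{proof}

For a prime divisor $S$ we use valuations $v_S=\ord_S/\mu$, with $\mu$ specified below. Put $a_S=v_S(D)$. For a rational form $\Psi$, let $A_S(\Psi)$ be its order as a logarithmic form along $S$, divided by $\mu$. Thus $A_S(\omega)=a_S+1/\mu$ and
\begin{equation}\label{log}
A_S(\Psi\wedge dz)\geq A_S(\Psi)+v_S(z).
\end{equation}
Put $\Omega=dg\wedge dx\wedge dt=w\omega$ and
$$\rho_1(S)=A_S(dg\wedge dx)-A_S(dg),\qquad\rho_2(S)=A_S(\Omega)-A_S(dg\wedge dx).$$
By \eqref{log}, $\partial_t$ lowers $v_S$ by at most $\rho_2(S)$. So, if $\bar z=z_lt^l$,
\begin{equation}\label{top}
v_S(z)\leq v_S(z_l)+l\rho_2(S).
\end{equation}
The same holds for polynomials in $\bK[x]$, with $\rho_1$ in place of $\rho_2$.

\begin{prop}\label{pb}
The case $\beta\notin\kk$ does not occur.
\end{prop}
\begin{proof}
We try to multiply $w$ by an element of $\kk$ so that it lies in $V_{10}$, and we study the obstruction.

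\medskip
{\bf Step 1.} Horizontal divisors.

Let $q\in\bK[x]$ be monic and irreducible. For horizontal divisors on which $q$ vanishes, normalize $v_S(q)=1$. Then $A_S(dg\wedge dx)=1$. By Lemma \ref{lead}(1) we have $1/q\notin\mathcal A$, so some of these divisors lie outside $D$. Among those, choose $S_q$ with $v_S(w)$ minimal.

Multiplying $t$ by an element of $\kk$, we arrange that $-1<\rho_2(S_q)\leq0$ for all $q$. Then $v_{S_q}(w)=1+\rho_2(S_q)-1/\mu\geq0$, so $w^2\in\mathcal A$.

Let $\mathcal B\supset\mathcal A$ be the ring of elements of $\kk[t]$ regular along every $S_q$. It is stable under $\delta$. By \eqref{top}, the leading coefficient of an element of $\mathcal B$ lies in $\bK[x]$. The same holds for $(dg\wedge dz\wedge dz')/\Omega$ when $z,z'\in\mathcal B$, because a regular 3-form has $A_{S_q}>0$. In particular $r\in\bK[x]$. Applying Lemma \ref{lead} to $w^2$, we find
\begin{equation}\label{r}
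\deg_xr<j.
\end{equation}

We claim that $v_S(w)\geq-10a_S$ for every horizontal component $S$ of $D$. Equivalently, $A_S(\Omega)+9a_S>0$. The divisor $S$ is not swept out by poles of $t$, since that would give $\xi\geq\deg K_C\geq2$. So it lies over some $q$ or over $x=\infty$. Applying \eqref{top} to $y$ gives $\rho_2(S)\geq-5a_S-v_S(r)/j$.

Over $q$, \eqref{r} yields $A_S(\Omega)>-5a_S$. Over $\infty$, normalize $v_S(x)=-1$; then $A_S(\Omega)\geq-1-5a_S$. As $g$ has no pole on $S$, the divisor $S$ is tangent, and \eqref{tan} gives $-1\geq v_S(h)\geq-a_S$. The claim follows in both cases.

\medskip
{\bf Step 2.} The fibers of $g$.

For a divisor over $c\in\bP^1$, normalize $v_S(g-c)=1$, or $v_S(g)=-1$ if $c=\infty$. Let $S_c$ minimize $A_S(\Omega)+9a_S$ among the divisors of $\bar X$ over $c$, and let $m_c$ be the minimum. We use the index $c$ for the data of $S_c$.

Suppose that $\sum_c(m_c-1)>-1$. Then there is $R\in\bK^*$ with $\ord_cR>-m_c$ for all $c$. By Step 1, $Rw\in V_{10}$, contradicting $w\notin L$. Hence $\sum_c(m_c-1)\leq-1$.

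For a function $z$ and a form $\Psi$ divisible by $dg$, put
$$\|z\|=-\sum_cv_c(z),\qquad\|\Psi\|=-\sum_c\big(A_c(\Psi)-A_c(dg)\big).$$
Put also $a=\sum a_c$ and $\lambda_i=-\sum\rho_i(S_c)$. Since $g\in V_4$, we have $a\geq\frac14$. As $\sum(A_c(dg)-1)=-2$, the inequality above reads
\begin{equation}\label{sum}
\lambda_1+\lambda_2\geq9a-1\geq5a.
\end{equation}
Suppose that $z\in\kk[t]$ has degree $l$, and that its leading coefficient is a polynomial of degree $i$ in $x$. Applying \eqref{top} twice, we get
\begin{equation}\label{norm}
\|z\|\geq i\lambda_1+l\lambda_2.
\end{equation}
For $z=y$ this gives $(\deg_xr/j)\lambda_1+\lambda_2\leq5a$. By \eqref{r} and \eqref{sum}, $\lambda_1\geq0$.

Next, $A_\infty(dg\wedge dh)\geq-8a_\infty$. If $S_\infty$ is tangent, or transverse with $e\geq2$, this follows from the pole orders of $g$ and $h$. If it is transverse with $e=1$, then $h^2/g^3=\text{const}+O(\zeta^2)$ by \eqref{g}. So $dg\wedge dh=\frac{g^3}{2h}\,dg\wedge d(h^2/g^3)$ has logarithmic order at least $-8$.

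It follows that $\lambda_1\leq\|dg\wedge dh\|\leq8a-1$, and so $\lambda_2\geq a>0$. By \eqref{sum} and \eqref{norm},
\begin{equation}\label{jac}
\|dg\wedge dz\wedge dz'\|\geq5a\quad\text{for }z,z'\in\mathcal B,\text{ unless this form is zero.}
\end{equation}

\medskip
{\bf Step 3.} $S_\infty$ is transverse.

For finite $c$, the divisor $S_c$ is tangent or lies outside $D$. So $\delta$ lowers $v_c$ by at most $a_c$. Suppose that $S_\infty$ is tangent. Then $v_c(\delta^ig)\geq-(i+2)a_c$ for all $c$ and $i$. Thus $a_\infty\geq\frac12$, $\lambda_1\leq\|h\|\leq3a$ and $\lambda_2\leq\|\beta\|\leq4a$.

By \eqref{sum} these are all equalities, and $a=a_\infty$. By \eqref{norm} we may therefore take $x=h$ and $t=\beta$. Then $\rho_1(S_c)\geq-3a_c$ and $\rho_2(S_c)\geq-4a_c$, again with equality for each $c$.

Let $z\in\mathcal B$ satisfy $v_c(z)\geq-ka_c$ for all $c$. By \eqref{top}, its lexicographic leading term is $R(g)h^i\beta^l$, where $R$ is a polynomial and $2\deg R+3i+4l\leq k$. Subtracting this term and repeating, we see that $z$ is a polynomial in $g,h,\beta$ of weighted degree at most $k$. For $z=\delta\beta$ and $k=5$ this gives
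$$\delta^3g=\alpha\,g\,\delta g+\alpha_1g^2+\alpha_2\delta^2g+\alpha_3\delta g+\alpha_4g+\alpha_5$$
with constant coefficients.

Expand $g=g_0\tau^{-2}+\cdots$ along $E$ in fractional powers of $\tau$. The leading terms give $\alpha g_0=12$. If $\tau^{b-2}$ were the first term with a non-integral exponent, the coefficient of $\tau^{b-5}$ would give
$$(b-2)(b-3)(b-4)=12(b-4).$$
This means $b\in\{-1,4,6\}$, which is absurd. So $g$, $h$, $\beta$ and their Jacobian $w$ are Laurent series in $\tau$. They generate $\bC(X)$, so all values of $\ord_E$ are divisible by $e+1\geq2$, a contradiction.

\medskip
{\bf Step 4.} Conclusion.

Multiply $w$ by rational powers of the $q$, and then of the $g-c$, to obtain $w_1$ of order zero along all $S_q$ and all $S_c$ with $c\neq\infty$. A power of $w_1$ lies in $\mathcal B$ and has positive degree in $t$. So $\|w_1\|>0$, and $v_\infty(w_1)=-ba_\infty$ with $b>0$. Put
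$$\phi=-\frac{\delta w_1}{b\,w_1},\qquad\kappa=g-\Sw(\phi),\qquad\kappa_1=\delta\kappa+2\phi\kappa.$$
These lie in $\mathcal B$. By construction $v_c(\phi-u)\geq-a_c$ for every $c$, including $\infty$. By \eqref{cocycle}, the poles of $\phi$, $\kappa$, $\kappa_1$ along $S_c$ are at most $2a_c$, $2a_c$, $3a_c$. Since $g/\phi^2$ is constant on $S_\infty$, we also have $A_\infty(dg\wedge d\phi)>v_\infty(g\phi)$. Thus
$$\|dg\wedge d\phi\wedge d\kappa\|\leq4a,\qquad\|dg\wedge d\phi\wedge d\kappa_1\|<5a$$
if these forms are non-zero. By \eqref{jac} both vanish.

Along $S_\infty$ the pole order of $\phi$ is half that of $g$. So $\phi\notin\bK$, and $g,\phi$ are algebraically independent. Let $\mathbb E$ be the algebraic closure of $\bC(g,\phi)$ in $\bC(X)$. It contains $\kappa$, $\delta\kappa$ and $\delta\phi=g-\kappa-\frac12\phi^2$. It does not contain $h$, for otherwise $\mathbb E=\kk$ would be stable under $\delta$. In particular $\deg_t\phi>0$. From
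$$\delta\kappa=h\,\partial_g\kappa+\delta\phi\,\partial_\phi\kappa$$
we get $\partial_g\kappa=0$. So $\bC(\phi,\kappa)$ is the function field of a curve.

Since $\phi$ and $\kappa$ are polynomials in $t$, their poles on that curve lie at a single point. Along $S_\infty$, $\phi$ has a pole of order $e+1$ and $\kappa$ has one of order at most $2e$. So $\kappa/\phi^2$ vanishes at that point.

Now let $S$ be any transverse divisor, with $e=\ord_S\omega\geq0$. Along $S$,
$$\phi=s'\tau^{-1}+o(\tau^{-1}),\qquad s'=-\frac{\ord_Sw_1}{b(e+1)},$$
and hence $\kappa=o(\tau^{-2})$. By \eqref{g} this means $\frac12s'^2-s'=\frac12s_e^2-s_e$. So $s'=s_e$ or $s'=2-s_e$, and in both cases $\ord_Sw_1\leq0$. A power of $w_1$ is thus a rational function with a transverse pole and no transverse zero. This contradicts \ref{forms}.
\end{proof}

Propositions \ref{pa} and \ref{pb} exclude the case $P_2(X)=1$, $\chi(\OO_X)>0$. Theorem \ref{main} now follows from Theorems \ref{t1} and \ref{t2}.

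\end{document}
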